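\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[The lowest Dirac-Coulomb eigenvalue]{The lowest Dirac-Coulomb eigenvalue\\ through a two-center Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the first eigenvalue of the Dirac operator $D_0-\mu\ast|x|^{-1}$ as a function of the non-negative measure $\mu$. Esteban, Lewin and S\'er\'e proved that, below a critical mass $\nu_1$, the minimizing sequences at fixed mass are compact up to translations and the minimizers concentrate on a compact set of measure zero. Ammari and Qiu recently showed that $\nu_1=1$ and that the minimizers are point charges. We give a short proof of all these statements. It rests on one Hardy-type inequality for a pair of spinors, which is obtained from a positive supersolution by the same computation for every distance between the two centers.

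\medskip

\noindent\textbf{Keywords:} Dirac operators, Hardy inequalities, eigenvalue optimization, min-max formulas, supersolutions
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mu\geq0$ be a finite Borel measure on $\R^3$ and let $V_\mu=\mu\ast|x|^{-1}$ be its Coulomb potential. The ground state energy of $-\Delta/2-V_\mu$ is an infimum of affine functions of $\mu$. A non-relativistic electron is therefore bound most strongly when all the charge sits at one point. For the Dirac operator $D_0-V_\mu$ the first eigenvalue is a min-max level and this argument is not available. The expected bound
\begin{equation}
\boxed{\lambda_1(D_0-V_\mu)\geq\sqrt{1-\mu(\R^3)^2}}
\label{eq:conj}
\end{equation}
was suggested for two nuclei by Klaus~\cite{Klaus} and Briet-Hogreve~\cite{BH}, and conjectured for all measures by Esteban, Lewin and S\'er\'e~\cite{ELS2}.

The main theorem of~\cite{ELS2} concerns the minimization of $\lambda_1(D_0-V_\mu)$ under the constraint $\mu(\R^3)\leq\nu$, for $\nu$ below a critical mass $\nu_1$. It asserts that the minimal value is a decreasing Lipschitz function of $\nu$, that minimizing sequences are tight up to translations, and that minimizers live on a compact set of Lebesgue measure zero. The proof combines a spectral characterization of $\nu_1$, the concentration-compactness method, and a unique continuation principle based on Carleman estimates.

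Inequality~\eqref{eq:conj} and its case of equality have since been established by Ammari and Qiu~\cite{AQ}. They reduce the problem to a bound on the free resolvent between Coulomb weights having \textbf{two different centers}. To prove this bound, they transform it into a spectral gap for an auxiliary eight-component operator on a half-strip. Distant centers are then treated by a scalar resolvent comparison. Nearby centers require a Schur complement and a series of explicit polynomial inequalities.

Here we prove the theorem of~\cite{ELS2}, together with~\eqref{eq:conj} for $\mu(\R^3)<1$, by a much shorter route. The new ingredient is a \textbf{Hardy inequality for two spinors}, one attached to each center (Theorem~\ref{thm:Hardy}). The energy enters it only through terms without derivatives. As a result, the kinetic term of each spinor splits into scalar forms, which a supersolution bounds from below by a potential. We only need to control the \emph{product} of the potentials found for the two spinors, and this takes two lines. There is no distinction between small and large distances, and no auxiliary operator whose spectrum has to be studied. The inequality has an explicit remainder, which gives the compactness of minimizing sequences. Neither concentration-compactness nor unique continuation is used.

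Several ideas are borrowed. The reduction to two centers and the use of prolate spheroidal coordinates in each axial sector are due to Ammari and Qiu. Their paper also contains the separation of the squared operator at zero energy and the balancing of the upper and lower components by the matrix $1+E\beta$. The sharp resolvent bound with one center is due to Kato~\cite{Kato83} at zero energy (see also~\cite{ADV}) and to Cassano, Pizzichillo and Vega~\cite{CPV} in the gap. Expanding a weighted square with the help of the spin-orbit operator is classical~\cite{DELV,ADV}, and so are the helicity basis~\cite{JW} and the method of supersolutions~\cite{Davies}. No result of~\cite{ELS2} or~\cite{AQ} enters our proofs. The endpoint $\mu(\R^3)=1$, which is covered in~\cite{AQ} but is not part of the theorem of~\cite{ELS2}, is not considered.

Section~\ref{sec:results} contains the definitions and the statements. The Hardy inequality is proved in Section~\ref{sec:Hardy} and applied to the eigenvalue in Section~\ref{sec:optimal}.

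\section{Main results}\label{sec:results}

\subsection{The operator and its first min-max level}

With $p=-i\nabla$ and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, we write
$$D_0=\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-1\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
so that $D_0^2=1+p^2$ and $D_0\beta+\beta D_0=2$. Unlabeled norms and scalar products are those of $L^2(\R^3)$. For $a\in\R^3$ we set
$$r_a(x)=|x-a|,\qquad \omega_a(x)=\frac{x-a}{|x-a|}.$$
If $\mu\geq0$ is finite and has no atom of mass $\geq1$, the first min-max level is
\begin{equation}
\lambda_1(D_0-V_\mu):=\inf_{\phi\neq0}\;\sup_{\chi}\;\frac{\pscal{\Psi,(D_0-V_\mu)\Psi}}{\norm{\Psi}^2},\qquad \Psi=\begin{pmatrix}\phi\\\chi\end{pmatrix},
\label{eq:minmax}
\end{equation}
where $\phi,\chi\in C^\infty_c(\R^3,\C^2)$. It equals $1$ for $\mu=0$.

Two known facts will be used, and only in Section~\ref{sec:proof_main}. The first gives the meaning of~\eqref{eq:minmax}. By~\cite[Thms.~1 and~4]{ELS1}, the operator $D_0-V_\mu$ has exactly one self-adjoint extension with domain in $H^{1/2}$. For $\mu\neq0$, the level~\eqref{eq:minmax} does not change if $C_c^\infty$ is replaced by $H^{1/2}$, and it is the lowest eigenvalue of this extension in $(-1,1)$ whenever it exceeds $-1$.

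The second is the solution of the hydrogen atom~\cite[Sec.~7.4]{Thaller}. For $\mu=\nu\delta_R$ with $0<\nu<1$, the lowest eigenvalue in $(-1,1)$ is $E=\sqrt{1-\nu^2}$ and its eigenfunctions are
\begin{equation}
r_R^{E-1}e^{-\nu r_R}\begin{pmatrix}z\\ \frac{i\nu}{1+E}\,\sigma\cdot\omega_R\,z\end{pmatrix},\qquad z\in\C^2\setminus\{0\}.
\label{eq:hydrogen}
\end{equation}

\subsection{The optimal measure}

Following~\cite{ELS2}, let $\nu_{\max}(\mu)=\max_R\mu(\{R\})$ and define
\begin{align*}
\nu_1&:=\inf_{\substack{\mu\geq0\\ \mu\neq0}}\;\mu(\R^3)\sup\big\{t<\nu_{\max}(\mu)^{-1}\ :\ \lambda_1(D_0-tV_\mu)>-1\big\},\\
\lambda_1(\nu)&:=\inf_{\substack{\mu\geq0\\ \mu(\R^3)\leq\nu}}\lambda_1(D_0-V_\mu).
\end{align*}
The next statement contains the main theorem of~\cite{ELS2}, with the constants and the minimizers identified as in~\cite{AQ}.

\begin{thm}[Optimal measure]\label{thm:main}
We have $\nu_1=1$ and the following holds.

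\smallskip

\noindent $(i)$ For $\nu\in[0,\nu_1)$ we have $\lambda_1(\nu)=\sqrt{1-\nu^2}$. This function is decreasing, Lipschitz on compact subintervals of $[0,\nu_1)$, takes its values in $(0,1]$, and equals $1$ at $\nu=0$.

\smallskip

\noindent $(ii)$ The minimizers for $\lambda_1(\nu)$ are the measures $\nu\delta_R$, $R\in\R^3$. For every minimizing sequence $\{\mu_n\}$ there are $x_n\in\R^3$ such that $\mu_n(\cdot+x_n)$ converges tightly to $\nu\delta_0$.

\smallskip

\noindent $(iii)$ Let $\nu>0$, let $\mu$ be a minimizer and let $\Psi$ be any eigenfunction of $D_0-V_\mu$ for the eigenvalue $\lambda_1(\nu)$. The set $K$ on which $|\Psi|^2\ast|x|^{-1}$ is maximal consists of one point and carries $\mu$. In particular, $K$ is compact and has Lebesgue measure zero.
\end{thm}

The Lipschitz property is also proved on compact subintervals in~\cite{ELS2}. The formula in $(i)$ shows that no constant is valid on the whole of $[0,\nu_1)$.

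We deduce Theorem~\ref{thm:main} from a lower bound which improves when the charge is spread out.

\begin{thm}[Stability]\label{thm:stab}
Let $0<\nu<1$ and $d>0$. There is $\gamma=\gamma(\nu,d)\in(0,1)$ such that every $\mu\geq0$ with $\mu(\R^3)\leq\nu$ satisfies
\begin{equation}
\boxed{\lambda_1(D_0-V_\mu)\geq 1-\big(1-\sqrt{1-\nu^2}\big)\,\Theta,}
\label{eq:stab}
\end{equation}
where
\begin{equation}
\Theta:=\frac1\nu\left(\mu(\R^3)^2-\gamma\iint_{|a-b|\geq d}d\mu(a)\,d\mu(b)\right)^{1/2}\leq1.
\label{eq:Theta}
\end{equation}
\end{thm}

\subsection{A Hardy inequality with two centers}

The core of the paper is the following inequality.

\begin{thm}[Two-center Hardy inequality]\label{thm:Hardy}
Let $0\leq E<1$ and $a,b\in\R^3$. For all $\C^4$-valued Schwartz functions $\psi_a,\psi_b$ we have
\begin{align}
\int_{\R^3}\Big(r_a|D_0\psi_a|^2+r_b|D_0\psi_b|^2\Big)
&\geq(1-E^2)\int_{\R^3}\left(\frac{|\psi_a|^2}{r_b}+\frac{|\psi_b|^2}{r_a}\right)+4E\Re\pscal{\psi_a,\psi_b}\nonumber\\
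&\quad+\frac{1-E^2}{4}\int_{\R^3}|\omega_a-\omega_b|^2\big(|\psi_a|^2+|\psi_b|^2\big).
\label{eq:Hardy}
\end{align}
\end{thm}

Note that the centers are exchanged in the first term on the right.

\section{Proof of the Hardy inequality}\label{sec:Hardy}

By continuity we may assume that $0<E<1$ and $a\neq b$. After a rigid motion we have $a=0$ and $b=(0,0,2c)$ with $c>0$. The spheroidal coordinates
$$\xi=\frac{r_a+r_b}{2}\geq c,\qquad \eta=\frac{r_a-r_b}2\in[-c,c]$$
satisfy $r_ar_b=\xi^2-\eta^2$ and $x_3=c+\xi\eta/c$. Since $2\nabla\xi=\omega_a+\omega_b$ and $2\nabla\eta=\omega_a-\omega_b$, the law of cosines gives
\begin{equation}
\nabla\xi\cdot\nabla\eta=0,\quad |\nabla\xi|^2=\frac{\xi^2-c^2}{r_ar_b},\quad \frac{|\omega_a-\omega_b|^2}4=\frac{c^2-\eta^2}{r_ar_b}.
\label{eq:spheroidal}
\end{equation}
Moreover,
\begin{equation}
\Delta\xi=\frac{2\xi}{r_ar_b},\qquad r_a\pm x_3=\frac{(\xi\pm c)(c\pm\eta)}{c}.
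\label{eq:spheroidal2}
\end{equation}
We fix $\xi_0>c$ and call $\Omega$ the set of points off the $x_3$-axis at which $\xi>\xi_0$.

\subsection{A supersolution}

Let $f_\pm$ solve, on $[\xi_0,\infty)$, the linear system
\begin{equation}
\big((\xi+c)f_+\big)'=Ef_-,\qquad \big((\xi-c)f_-\big)'=Ef_+,
\label{eq:ODE}
\end{equation}
with $f_+(\xi_0)=1$ and $f_-(\xi_0)=E$. Both functions stay positive, because $(\xi\pm c)f_\pm$ increase as long as they do. Eliminating one of them gives
\begin{equation}
(\xi^2-c^2)f_\pm''+(3\xi\mp c)f_\pm'+(1-E^2)f_\pm=0.
\label{eq:ODE2}
\end{equation}
Set $y_\pm:=-(\xi^2-c^2)f_\pm'/f_\pm$.

\begin{lemma}[Logarithmic derivatives]\label{lem:ODE}
On $[\xi_0,\infty)$ we have
\begin{equation}
0\leq y_-\leq y_+\leq\xi-c,\qquad (\xi-c-y_+)(\xi+c-y_-)=E^2(\xi^2-c^2).
\label{eq:y}
\end{equation}
\end{lemma}

\begin{proof}
With $\rho=f_-/f_+>0$, the system~\eqref{eq:ODE} gives
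$$y_+=(\xi-c)(1-E\rho),\quad y_-=(\xi+c)\Big(1-\frac E\rho\Big),\quad (\xi^2-c^2)\rho'=\rho\,(y_+-y_-).$$
The identity in~\eqref{eq:y} and the bound $y_+\leq\xi-c$ follow. At $\xi_0$ we have $\rho=E$ and $y_+>y_-=0$. As long as $y_+>y_-$, the function $\rho$ increases, so that $y_->0$ to the right of $\xi_0$. At a first point where $y_+=y_-$, we would have $\rho'=0$ and hence
$$(y_+-y_-)'=\frac{y_+}{\xi-c}-\frac{y_-}{\xi+c}>0.$$
This is impossible for a positive function reaching zero.
\end{proof}

Let $J=L+\sigma/2$ be the total angular momentum, with $L=x\times p$. The eigenvalues of $J_3$ are the numbers $m\in\Z+1/2$.

\begin{lemma}[Estimate for one spinor]\label{lem:one}
Let $\phi\in C_c^\infty(\Omega,\C^2)$ satisfy $J_3\phi=m\phi$, with $\pm m>0$. Then
\begin{align}
\int_{\R^3} r_a|(1+\sigma\cdot\nabla)\phi|^2&\geq\int_{\R^3}\left(\frac{1-E^2}{r_b}+2-\frac{2y_\pm(\xi)}{r_b}\right)|\phi|^2,\label{eq:one_a}\\
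\int_{\R^3} r_b|(1+\sigma\cdot\nabla)\phi|^2&\geq\int_{\R^3}\left(\frac{1-E^2}{r_a}+2-\frac{2y_\mp(\xi)}{r_a}\right)|\phi|^2.\label{eq:one_b}
\end{align}
\end{lemma}

\begin{proof}
The half-turn $\phi\mapsto\sigma_1\phi(x_1,-x_2,2c-x_3)$ commutes with $\sigma\cdot\nabla$, preserves $\xi$, exchanges the centers and changes $m$ into $-m$. It is therefore enough to prove~\eqref{eq:one_a}. We write $r=r_a$ and $\omega=\omega_a$.

\medskip

\noindent$\bullet$ \textit{Step 1. Splitting into scalar forms.}
We have $(\sigma\cdot p)\,r\,(\sigma\cdot p)=p\cdot rp+\sigma\cdot L/r$ and $L^2+\sigma\cdot L=J^2-3/4$. Expanding the square and integrating the cross term by parts, we find
\begin{equation}
\int r|(1+\sigma\cdot\nabla)\phi|^2=\int\left(r|\partial_r\phi|^2+\frac{|J\phi|^2-\frac34|\phi|^2}{r}+r|\phi|^2-\phi^*\sigma\cdot\omega\,\phi\right).
\label{eq:square}
\end{equation}
Let $(r,\theta,t)$ be spherical coordinates, with orthonormal frame $(\omega,e_\theta,e_t)$. The spinors
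$$\zeta_+=\begin{pmatrix}e^{-it/2}\cos\frac\theta2\\ e^{it/2}\sin\frac\theta2\end{pmatrix},\qquad \zeta_-=\begin{pmatrix}-e^{-it/2}\sin\frac\theta2\\ e^{it/2}\cos\frac\theta2\end{pmatrix}$$
are orthonormal. For $s=\pm1$ they satisfy $\sigma\cdot\omega\,\zeta_s=s\zeta_s$, and they are annihilated by $J_3=-i\partial_t+\sigma_3/2$ and by $e_t\cdot J=-i\partial_\theta+\sigma\cdot e_t/2$. Thus $\phi=e^{imt}(u_+\zeta_++u_-\zeta_-)$, where $u_\pm\in C^\infty_c(\Omega,\C)$ do not depend on $t$. The two other components of $J$ in the frame are
$$\omega\cdot J=\frac{\sigma\cdot\omega}2,\qquad e_\theta\cdot J=\frac{\cos\theta\;\omega\cdot J-J_3}{\sin\theta}.$$
Summing the squares of the three components gives
$$|J\phi|^2=\sum_{s=\pm1}\left\{|\partial_\theta u_s|^2+\left(\frac14+\frac{(m-\frac s2\cos\theta)^2}{\sin^2\theta}\right)|u_s|^2\right\}.$$
Since $|m|\geq1/2$, we have $|m-\frac s2\cos\theta|\geq\frac12(1-\eps\cos\theta)$ with $\eps=s\sgn m$. Therefore~\eqref{eq:square} implies
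\begin{equation}
\int r|(1+\sigma\cdot\nabla)\phi|^2\geq\pscal{u_+,H_{\sgn m}\,u_+}+\pscal{u_-,(H_{-\sgn m}+2)\,u_-},
\label{eq:scalar}
\end{equation}
where, for $\eps=\pm1$,
$$H_\eps:=-\dive r\nabla+\frac1r\left(\frac{1-\eps\cos\theta}{4(1+\eps\cos\theta)}-\frac12\right)+r-1.$$

\medskip

\noindent$\bullet$ \textit{Step 2. Lower bound on $H_\eps$.}
The function $v_\eps=e^{-r}\sqrt{1+\eps\cos\theta}$ solves $H_\eps v_\eps=2v_\eps$ off the axis. Indeed, $(-\dive r\nabla+r-1)e^{-r}=2e^{-r}$ and, on the unit sphere,
$$\Delta_{S^2}\cos\tfrac\theta2=\big(\tfrac14\tan^2\tfrac\theta2-\tfrac12\big)\cos\tfrac\theta2.$$
This settles $\eps=1$, and $\theta\mapsto\pi-\theta$ gives the other sign. By~\eqref{eq:spheroidal2},
$$rv_\eps^2=c^{-1}e^{-2(\xi+\eta)}(\xi+\eps c)(c+\eps\eta).$$
Take $v=v_\eps f$ with $f=f_\eps(\xi)$. From~\eqref{eq:spheroidal}, \eqref{eq:spheroidal2} and~\eqref{eq:ODE2} we obtain, on $\Omega$,
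\begin{align*}
\frac{H_\eps v}{v}&=2-\frac rf\Big(\Delta f+\nabla\log(rv_\eps^2)\cdot\nabla f\Big)\\
&=2-\frac{(\xi^2-c^2)f''+(3\xi-\eps c)f'-2(\xi^2-c^2)f'}{r_bf}\\
&=\frac{1-E^2}{r_b}+w_\eps,\qquad\text{where}\quad w_\eps:=2-\frac{2y_\eps}{r_b}.
\end{align*}
As $v>0$, every $u\in C^\infty_c(\Omega,\C)$ satisfies
$$\pscal{u,H_\eps u}=\int rv^2\Big|\nabla\frac uv\Big|^2+\int\frac{H_\eps v}{v}|u|^2\geq\int\left(\frac{1-E^2}{r_b}+w_\eps\right)|u|^2.$$
Finally, $0\leq y_\eps\leq\xi-c\leq r_b$ gives $0\leq w_\eps\leq2$. Hence $w_{-\eps}+2\geq w_\eps$, and~\eqref{eq:one_a} follows from~\eqref{eq:scalar}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hardy}}

\noindent$\bullet$ \textit{Step 1. Reductions.}
For $\psi=(\phi,\chi)$, the unitary change of components $\phi^\pm=(\phi\mp i\chi)/\sqrt2$ gives
$$|D_0\psi|^2=|(1+\sigma\cdot\nabla)\phi^+|^2+|(1-\sigma\cdot\nabla)\phi^-|^2.$$
So it suffices to prove~\eqref{eq:Hardy} for two-spinors $\phi_a,\phi_b$, with $1\pm\sigma\cdot\nabla$ in place of $D_0$. The reflection $x\mapsto a+b-x$ exchanges the two signs and the two centers. Since the inequality is symmetric in the centers, we only consider $1+\sigma\cdot\nabla$.

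All the terms are continuous for the norm $\|(1+|x|)^{1/2}(|\phi|+|\nabla\phi|)\|$, by Hardy's inequality, and a line has zero capacity in $\R^3$. We may thus assume that $\phi_a$ and $\phi_b$ are smooth with compact support off the axis. They are then supported in $\Omega$ for $\xi_0$ close enough to $c$. Lastly, $J_3$ commutes with $\sigma\cdot\nabla$ and with all the weights, so each term is a sum over the eigenspaces of $J_3$. We may therefore assume that $J_3\phi_a=m\phi_a$ and $J_3\phi_b=m\phi_b$, with the same $m$. Let $\pm$ be its sign.

\medskip

\noindent$\bullet$ \textit{Step 2. The product of the two potentials.}
We apply~\eqref{eq:one_a} to $\phi_a$ and~\eqref{eq:one_b} to $\phi_b$. It remains to prove the pointwise bound
\begin{equation}
\begin{pmatrix}w&-2E\\-2E&\widetilde w\end{pmatrix}\geq\frac{1-E^2}{4}|\omega_a-\omega_b|^2,\qquad w=2\frac{r_b-y_\pm}{r_b},\quad \widetilde w=2\frac{r_a-y_\mp}{r_a}.
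\label{eq:matrix}
\end{equation}
Let $A=\xi-c-y_+$, $B=\xi+c-y_-$ and $h=c\mp\eta\geq0$. Lemma~\ref{lem:ODE} says that $AB=E^2(\xi^2-c^2)$ and $B-A\geq2c$. Consequently,
\begin{align*}
\tfrac14r_ar_b\,w\widetilde w=(A+h)(B-h)&\geq E^2(\xi^2-c^2)+h(2c-h)\\
&=E^2r_ar_b+(1-E^2)(c^2-\eta^2).
\end{align*}
By~\eqref{eq:spheroidal}, the matrix in~\eqref{eq:matrix} has determinant at least $(1-E^2)|\omega_a-\omega_b|^2$. Its diagonal entries lie in $[0,2]$. Its eigenvalues are thus non-negative with sum at most $4$, and the lowest one is at least a quarter of the determinant. This is~\eqref{eq:matrix}.\qed

\section{Optimality of the point charge}\label{sec:optimal}

\subsection{The free resolvent between two centers}

Fix $0<E<1$. For $\C^4$-valued functions we introduce the norms
$$\norm{g}_a^2:=\int_{\R^3}r_a\;g^*(1+E\beta)^{-1}g,\qquad a\in\R^3.$$
Kato's inequality $r_a^{-1}\leq\frac\pi2|p|$ gives, by duality, $\norm{g}_{H^{-1/2}}\leq C\norm{g}_a$ with $C$ independent of $a$. Recall that $D_0^{-1}$ maps $H^{-1/2}$ continuously to $H^{1/2}$.

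After a change of scale and of components, the next result is the two-center estimate of Ammari and Qiu, in a form which is uniform in the distance.

\begin{prop}[Two-center resolvent bound]\label{prop:resolvent}
For $a,b\in\R^3$ and all $g_a,g_b$ for which the right side is finite, we have
\begin{equation}
\left|\pscal{g_a,D_0^{-1}g_b}\right|\leq\norm{g_a}_a\norm{g_b}_b.
\label{eq:resolvent}
\end{equation}
For every $d>0$ there is $\kappa=\kappa(E,d)\in(0,1)$ such that the right side can be multiplied by $\kappa$ whenever $|a-b|\geq d$.
\end{prop}

\begin{proof}
By density we take $g_a,g_b\in C^\infty_c$, so that $\psi_a=D_0^{-1}g_a$ and $\psi_b=D_0^{-1}g_b$ are Schwartz functions.

\medskip

\noindent$\bullet$ \textit{Step 1. Completing the square.}
In $L^2\oplus L^2$, consider
$$X=\big(r_a^{1/2}g_a,\;r_b^{1/2}g_b\big),\qquad Y=\big(r_a^{-1/2}\psi_b,\;r_b^{-1/2}\psi_a\big).$$
Then $\pscal{X,Y}=2\Re\pscal{g_a,D_0^{-1}g_b}$. From $D_0\beta+\beta D_0=2$ we also get $\Re\pscal{X,\beta Y}=2\Re\pscal{\psi_a,\psi_b}$. Theorem~\ref{thm:Hardy} states that
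$$\mathcal D:=\norm{X}^2-(1-E^2)\norm{Y}^2-4E\Re\pscal{\psi_a,\psi_b}$$
is at least the last term in~\eqref{eq:Hardy}. In particular $\mathcal D\geq0$. Expanding the square gives
$$\norm{(1-E^2)Y+E\beta X}^2=\norm{X}^2-(1-E^2)\mathcal D,$$
and therefore
$$\pscal{X,(1-E^2)Y+E\beta X}\leq\norm{X}^2-\tfrac12(1-E^2)\mathcal D.$$
Since $(1-E\beta)/(1-E^2)=(1+E\beta)^{-1}$, this reads
\begin{equation}
2\Re\pscal{g_a,D_0^{-1}g_b}\leq\norm{g_a}_a^2+\norm{g_b}_b^2-\tfrac12\mathcal D.
\label{eq:deficit}
\end{equation}
We obtain~\eqref{eq:resolvent} by optimizing over complex multiples of $g_a$.

\medskip

\noindent$\bullet$ \textit{Step 2. Separated centers.}
We have $\norm{X}^2\geq(1-E)(\norm{g_a}_a^2+\norm{g_b}_b^2)$. In view of~\eqref{eq:deficit}, it suffices to show that $\mathcal D\geq c_0\norm{X}^2$ for $|a-b|\geq d$, with $c_0=c_0(E,d)>0$. We claim that
\begin{equation}
\lim_{\delta\to0}\;\sup_{|a-b|\geq d}\norm{\1(|\omega_a-\omega_b|\leq\delta)\,D_0^{-1}r_a^{-1/2}}=0.
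\label{eq:compact}
\end{equation}
Indeed, take $a=0$, $\delta_n\to0$ and $|b_n|\geq d$. Along a subsequence, $\omega_{b_n}$ converges almost everywhere, either to $\omega_b$ with $b\neq0$ or to a constant vector. The limit differs from $\omega_0$ outside of a line, so the characteristic functions tend to $0$ almost everywhere, hence strongly as operators. On the other hand $|x|^{-1/2}D_0^{-1}$ is compact, by Hardy's inequality and Rellich's theorem, and so is its adjoint. This proves~\eqref{eq:compact}.

Choose $\delta$ so that the squared supremum in~\eqref{eq:compact} is at most $E/4$. Using this bound for both centers where $|\omega_a-\omega_b|\leq\delta$, and the last term of~\eqref{eq:Hardy} elsewhere, we get
$$2\Re\pscal{\psi_a,\psi_b}\leq\norm{\psi_a}^2+\norm{\psi_b}^2\leq\frac E4\norm{X}^2+\frac{4\mathcal D}{(1-E^2)\delta^2}.$$
Theorem~\ref{thm:Hardy} at zero energy gives $\norm{Y}\leq\norm{X}$. Inserting both bounds in the definition of $\mathcal D$ yields
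$$\left(1+\frac{8E}{(1-E^2)\delta^2}\right)\mathcal D\geq\frac{E^2}{2}\norm{X}^2,$$
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

Let $E=\sqrt{1-\nu^2}$ and $\gamma=1-\kappa(E,\nu d)^2$. We may assume that $\mu\neq0$, so that $0<\Theta\leq1$. Let $\widetilde\mu$ be the image of $\mu/\nu$ under $x\mapsto\nu x$. Then $V_\mu(x)=\nu^2V_{\widetilde\mu}(\nu x)$. Put
$$W=(1+E\beta)\frac{V_{\widetilde\mu}}{\Theta},\qquad W_\pm=(1\pm E)\frac{V_{\widetilde\mu}}{\Theta}.$$

\medskip

\noindent$\bullet$ \textit{Step 1. Averaging over the centers.}
Let $\Psi$ be bounded with compact support and set $g_a=(1+E\beta)\Psi/r_a$. Then
$$g:=W\Psi=\frac1\Theta\int g_a\,d\widetilde\mu(a)\in L^2,\qquad \int\norm{g_a}_a^2\,d\widetilde\mu(a)=\Theta\pscal{\Psi,W\Psi}.$$
Define $k(a,b)=\kappa(E,\nu d)$ for $|a-b|\geq\nu d$ and $k(a,b)=1$ otherwise. By~\eqref{eq:Theta}, the norm of $k$ in $L^2(\widetilde\mu\otimes\widetilde\mu)$ is exactly $\Theta$. Proposition~\ref{prop:resolvent} and the Cauchy-Schwarz inequality give
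\begin{equation}
\pscal{g,D_0^{-1}g}\leq\frac1{\Theta^2}\iint k(a,b)\norm{g_a}_a\norm{g_b}_b\,d\widetilde\mu(a)\,d\widetilde\mu(b)\leq\pscal{\Psi,W\Psi}.
\label{eq:BS}
\end{equation}

\medskip

\noindent$\bullet$ \textit{Step 2. Choice of the lower spinor.}
For $g=(g_1,g_2)\in L^2$ and $\phi\in C^\infty_c(\R^3,\C^2)$, the formula $D_0^{-1}=D_0/(1+p^2)$ gives
\begin{align*}
\pscal{g,D_0^{-1}g}&=\norm{(1+p^2)^{-1/2}(g_1+\sigma\cdot p\,g_2)}^2-\norm{g_2}^2\\
&\geq2\Re\pscal{g_1+\sigma\cdot p\,g_2,\phi}-\pscal{\phi,(1+p^2)\phi}-\norm{g_2}^2\\
&=2\Re\pscal{g_1,\phi}-\norm{\phi}^2-\norm{\sigma\cdot p\,\phi-g_2}^2.
\end{align*}
We take $\Psi=(\phi,\chi)$ with $\chi=(1+W_-)^{-1}\sigma\cdot p\,\phi$, and $g=W\Psi$. Then $g_1=W_+\phi$ and $\sigma\cdot p\,\phi-g_2=\chi$. Comparing with~\eqref{eq:BS}, we find
\begin{equation}
\int_{\R^3}\frac{|\sigma\cdot\nabla\phi|^2}{1+W_-}+\int_{\R^3}(1-W_+)|\phi|^2\geq0.
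\label{eq:form}
\end{equation}

\medskip

\noindent$\bullet$ \textit{Step 3. Back to the min-max level.}
For $\lambda>-1$ and a locally integrable $V\geq0$, completing the square in $\chi$ shows that
$$q_{\lambda,V}(\phi):=\int_{\R^3}\frac{|\sigma\cdot\nabla\phi|^2}{1+\lambda+V}+\int_{\R^3}(1-\lambda-V)|\phi|^2=\sup_{\chi\in C_c^\infty}\pscal{\Psi,(D_0-V-\lambda)\Psi}.$$
This is strictly decreasing in $\lambda$ for $\phi\neq0$. By~\eqref{eq:minmax}, the positivity $q_{\lambda,V_\mu}\geq0$ on $C_c^\infty$ therefore implies $\lambda_1(D_0-V_\mu)\geq\lambda$.

Since $\nu^2=(1-E)(1+E)$, the left side of~\eqref{eq:form} equals $\nu^3(1-E)^{-1}$ times $q_{E,V_\mu/\Theta}(\phi(\nu\,\cdot))$. Hence $q_{E,V_\mu/\Theta}\geq0$. Now let $\lambda=1-(1-E)\Theta$. The quantity $\Theta(1+\lambda)=2\Theta-(1-E)\Theta^2$ increases with $\Theta\in(0,1]$, so it is at most $1+E$. Thus
$$\Theta(1+\lambda+V_\mu)\leq1+E+\frac{V_\mu}\Theta,\qquad 1-\lambda-V_\mu=\Theta\Big(1-E-\frac{V_\mu}\Theta\Big).$$
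It follows that $q_{\lambda,V_\mu}\geq\Theta\,q_{E,V_\mu/\Theta}\geq0$, which proves~\eqref{eq:stab}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

The case $\nu=0$ is trivial, so let $0<\nu<1$ and $E=\sqrt{1-\nu^2}$.

\medskip

\noindent$\bullet$ \textit{Step 1. The values of $\lambda_1(\nu)$ and $\nu_1$.}
Theorem~\ref{thm:stab} gives $\lambda_1(D_0-V_\mu)\geq E>0$ whenever $\mu(\R^3)\leq\nu$. For $\mu=\nu\delta_R$ the min-max level is then the lowest eigenvalue of the hydrogen atom, which is $E$. Hence $\lambda_1(\nu)=E$, and each $\nu\delta_R$ is a minimizer.

For any $\mu\neq0$ and $0<t<\mu(\R^3)^{-1}$, we have $t<\nu_{\max}(\mu)^{-1}$ and $\lambda_1(D_0-tV_\mu)>0$. This shows that $\nu_1\geq1$. The choice $\mu=\delta_0$ in the definition gives $\nu_1\leq1$, and $(i)$ follows.

\medskip

\noindent$\bullet$ \textit{Step 2. Minimizing sequences.}
Let $\mu_n(\R^3)\leq\nu$ and $\lambda_1(D_0-V_{\mu_n})\to E$. For each $d>0$, the corresponding numbers~\eqref{eq:Theta} tend to $1$, by~\eqref{eq:stab}. Therefore $\mu_n(\R^3)\to\nu$ and $\mu_n\otimes\mu_n(\{|a-b|\geq d\})\to0$. As $d$ is arbitrary,
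$$\iint\min(1,|a-b|)\,d\mu_n(a)\,d\mu_n(b)\longrightarrow0.$$
Choose $x_n$ so that $b\mapsto\int\min(1,|a-b|)\,d\mu_n(a)$ does not exceed its $\mu_n$-average at $b=x_n$. Then $\int\min(1,|a-x_n|)\,d\mu_n(a)\to0$, and so $\mu_n(\cdot+x_n)\to\nu\delta_0$ tightly.

Applied to a constant sequence, this argument shows that a minimizer $\mu$ has mass $\nu$ and that $\mu\otimes\mu$ is carried by the diagonal. Hence $\mu=\nu\delta_R$ for some $R$, which proves $(ii)$.

\medskip

\noindent$\bullet$ \textit{Step 3. The set $K$.}
Let $\mu=\nu\delta_R$. By~\eqref{eq:hydrogen}, $|\Psi|^2$ is a positive multiple of $r_R^{2E-2}e^{-2\nu r_R}$. Its Coulomb potential is continuous and radial about $R$. By Newton's theorem, the radial derivative of this potential at distance $r>0$ is $-r^{-2}\int_{|x-R|<r}|\Psi|^2<0$. Thus $K=\{R\}$, which proves $(iii)$.\qed

\end{document}
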